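\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPST}{\textsf{OPST}}
\newcommand{\Lcode}{\textsf{LastCode}}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\st}{st}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Order-Preserving Pattern Mining and Suffix Trees\\ with Missing Suffix Links in Polylogarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two time series match in the \emph{order-preserving} (OP) sense if their entries are in the same relative order. Li et al.\ showed that the maximal and the closed frequent OP patterns of a series can be read off its OP suffix tree. Like the parameterized and the Cartesian suffix tree, this index has \emph{missing suffix links}. Ordinary suffix trees have had efficient parallel constructions since the 1980s, but the known near-linear constructions of these three indexes are sequential.

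We give a parallel construction for the whole class of suffix trees with missing suffix links defined by Cole and Hariharan. On $n$ suffixes, it has polylogarithmic depth, does $\cO(n\log n)$ expected work, and reads $\cO(n\log n/\log\log n)$ symbols of the suffixes in expectation. Consequently, the OP suffix tree of a length-$n$ series, and all its maximal and closed frequent OP patterns, can be computed exactly with $\cO(n\log n)$ expected work in polylogarithmic depth. For real-valued series accessed by comparisons this work is optimal, even among sequential algorithms. The same upper bounds hold for parameterized and Cartesian suffix trees. We also prove that the linear bound of Cole and Hariharan does not carry over to parallel algorithms: any construction for the whole class with polylogarithmic depth must read a superlinear number of symbols.
\end{abstract}

\section{Introduction}

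Recurring trends in a time series often differ in level and in scale. The \emph{order-preserving} (OP) matching relation~\cite{Kim,Kubica} ignores these differences: two fragments match if corresponding pairs of entries compare in the same way. An equivalence class of this relation is an \emph{OP pattern}. Frequent OP pattern mining~\cite{Wu} asks for the patterns that occur at least $\tau$ times in a series $w$ of length $n$.

Li, Zuba, Loukides, Pissis and Matsangidou~\cite{Li} made this task scale to hundreds of millions of entries. They extract all \emph{maximal} and all \emph{closed} frequent patterns in $\cO(n)$ time from the \emph{OP suffix tree} (\OPST) of Crochemore et al.~\cite{Crochemore}. They also construct this tree in $\cO(n\log\sigma)$ time for a series with $\sigma$ distinct values. In their experiments, building the tree takes most of the running time. Their constructions follow McCreight~\cite{McCreight}: every suffix is inserted starting from the place where the previous insertion ended. This chain of $n$ dependent steps does not become shorter when more processors are available.

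The same holds for the general algorithm of Cole and Hariharan~\cite{CH}, which covers OP matching, parameterized matching~\cite{Baker} and Cartesian tree matching~\cite{Park}. Parallel algorithms for ordinary suffix trees~\cite{AILSV,SV,KSB} derive the name of a fragment from the names of its parts. In the OP setting the parts do not determine the whole, as Li et al.\ also observe.

\begin{example}
The series $(2,1,\ldots,1,3)$ and $(3,1,\ldots,1,2)$ do not match, although any two corresponding proper fragments do.
\end{example}

Worse, short fragments may reveal nothing about the long ones.

\begin{example}\label{ex:periodic}
Let $w[2k]=k$ and $w[2k+1]=k+L+\eta_k$, where $\eta_k\in\{-\frac14,\frac14\}$ is arbitrary. The pattern of a fragment shorter than $2L$ depends only on its length and the parity of its start. The longer fragments encode substrings of $\eta$.
\end{example}

Our goal is to build these indexes in polylogarithmic depth without giving up the work of a sequential algorithm. We never compose names. Instead, we sort larger and larger samples of the suffixes. Each sampled suffix receives a \emph{hint}, which names another suffix and certifies a long common prefix with it. The main task is to obtain hints so accurate that only $\cO(n)$ symbols per sample remain to be read.

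\paragraph{Contributions.} All our algorithms are Las Vegas, so their output is always correct.
\begin{enumerate}
\item We construct the compacted trie of any \emph{quasi-suffix collection} of $n$ strings, the class of Cole and Hariharan, in $\cO(\log^{10}n)$ depth. In expectation, the algorithm does $\cO(n\log n)$ work and makes $\cO(n\log n/\log\log n)$ \emph{probes}, that is, requests for single symbols (Theorem~\ref{thm:general}).
\item We construct OP, parameterized and Cartesian suffix trees with $\cO(n\log n)$ expected work in polylogarithmic depth (Theorem~\ref{thm:op}). To our knowledge, no construction with near-linear work and polylogarithmic depth was known for any of them over general alphabets.
\item We mine all maximal and all closed frequent OP patterns within the same bounds (Theorem~\ref{thm:mining}). This work is optimal in the comparison model (Theorem~\ref{thm:cmp}).
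\item We prove that polylogarithmic depth requires $\Omega(n\sqrt{\log n}/(\log\log n)^{5/2})$ probes for general quasi-suffix collections (Theorem~\ref{thm:lb}). Sequentially, $\cO(n)$ probes suffice~\cite{CH}.
\end{enumerate}
These results are theoretical. We have not optimized the exponent in the depth, and we do not improve the sequential bounds for small or integer alphabets.

\section{Preliminaries}

We use a randomized CREW PRAM with $\Theta(\log n)$-bit words. \emph{Work} is the total number of operations, and \emph{depth} is the parallel time. We rely on standard primitives~\cite{JaJa,BSV}. Sorting $m$ items takes $\cO(m\log m)$ work and $\cO(\log m)$ depth. The following take $\cO(m)$ work and $\cO(\log m)$ depth: prefix sums, merging, Euler tours, all nearest smaller values, and preprocessing for $\cO(1)$-time range minimum and lowest common ancestor queries. We also use the periodicity lemma~\cite{FW}: a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

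A time series is a string $w=w[0\dd n-1]$ over a totally ordered alphabet. For strings of equal length, $x\approx y$ means that $x[i]\le x[j]\iff y[i]\le y[j]$ for all $i,j$. Let $x$ end with the letter $c$. The pair $\Lcode(x)$ records two positions among the preceding ones: the rightmost occurrence of the largest letter $\le c$, and the rightmost occurrence of the smallest letter $\ge c$. A missing position is written $\perp$. We have $x\approx y$ if and only if all corresponding prefixes of $x$ and $y$ have the same \Lcode~\cite{Crochemore}.

\section{Suffix Trees with Missing Suffix Links}

Let $s_0,\ldots,s_{n-1}$ be strings with $|s_i|\le n-i$, over symbols that can be compared in $\cO(1)$ time. Let $s_i$ be empty for every other integer $i$. We pad each $s_i$ with infinitely many copies of its own terminator $\$_i$. We write $\lcp(i,j)$ for the length of the longest common prefix of $s_i$ and $s_j$, and we often identify $s_i$ with the \emph{position} $i$. The strings form a \emph{quasi-suffix collection} if $\lcp(i+1,j+1)\ge\lcp(i,j)-1$ for all $i\ne j$. Equivalently,
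\begin{equation}\label{eq:mono}
y+\lcp(y,y+\delta)\text{ is nondecreasing in }y,\text{ for every }\delta\ne0.
\end{equation}
A \emph{probe} returns one symbol $s_i[d]$, where $d\ge0$. The \emph{trie} of a set of positions is the compacted trie of their strings, each cut after its first terminator. Every node stores its string depth and a leaf below it. Every edge stores its first symbol, and siblings are sorted. We may assume that $n$ is a large power of two, by adding empty strings.

Setting $s_i[d]=\Lcode(w[i\dd i+d])$ gives a quasi-suffix collection, because $\approx$ survives the deletion of the first letter. The tree $\OPST(w)$ is its trie, together with the suffix links of the branching nodes and their targets. Such a target need not be branching, which explains the term \emph{missing suffix links}.

\paragraph{Hints and Scans.} A \emph{hint} for $y$ is a pair $(z,\beta)$ with $z\ne y$ and $0\le\beta\le\lcp(y,z)$. We call $z$ its \emph{partner} and $y+\beta$ its \emph{reach}. Given a hint, a \emph{scan} finds $\lcp(y,z)$ by comparing blocks of $1,2,4,\ldots$ symbols from offset $\beta$. It takes $\cO(1+\lcp(y,z)-\beta)$ probes and work, and $\cO(\log^2n)$ depth.

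\paragraph{Small Errors.} For $R\in\{1,2,\ldots,\infty\}$, let
\[E_R(y)=y+\max_{1\le g\le R}\lcp(y-g,y).\]
This is nondecreasing in $R$ and, by~\eqref{eq:mono}, in $y$. It equals $y$ outside $[0,n)$ and lies in $[y,n]$ inside.

Let $D\le n$ be a power of two, and cut $[0,n)$ into \emph{$D$-blocks} of length $D$. A nonnegative function is \emph{$D$-small} if it does not depend on our random choices and its maxima over the $D$-blocks sum to $\cO(n)$. A $D$-small function is also $D'$-small for $D'\ge D$. We write $f\lesssim_D g$ if $f\le g+\varphi$ for a $D$-small $\varphi$. For every constant $c$, the function
\[E_R(y+cD)-E_R(y-cD)+cD\]
is $D$-small, because the sum telescopes. Under $\lesssim_D$ we may therefore shift the argument or the value of $E_R$ by $\cO(D)$, and we do so without comment.

\section{The Parallel Construction Algorithm}

We first show how to sort with hints. We then preprocess the collection to estimate the $\lcp$ of nearby positions, define the samples, and give the algorithm. Throughout, $K$ is the smallest power of two with $K\ge\log^2n$.

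\subsection{Sorting with Hints}

Let $Y$ be a set of positions with a linear order. A \emph{best partner} of $y\in Y$ is an earlier $z\in Y$ that maximizes $\lcp(y,z)$. Given the trie of $Y$, we find all best partners in linear work: only the nearest earlier leaves to the left and to the right need to be tested. Suppose that every $y$ except the first has a hint $(z_y,\beta_y)$ whose partner is an earlier element of $Y$. The \emph{loss} of $y$ is its $\lcp$ with a best partner, minus $\beta_y$.

\begin{lemma}\label{lem:sort}
If $|Y|=m$ and the total loss is $X$, then the trie of $Y$ can be built with $\cO(m+X)$ probes, $\cO(m\log m+X)$ work and $\cO(\log^4n)$ depth.
\end{lemma}

\begin{proof}
We first merge the tries of two disjoint sets $A$ and $B$, given $a\in A$, $b\in B$ and $\beta\le\lcp(a,b)$. Let $c(A,B)$ count the nonempty strings that are a prefix of a member of $A$ and of a member of $B$. Decompose both tries into heavy paths.

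A \emph{task} consists of a leaf in each trie and a starting depth $d$ up to which the two leaves agree. It finds their $\lcp$ value $h$ by a scan from $d$. It identifies the two paths between depths $d$ and $h$ by merging their lists of nodes. At the depth of each such node, and at depth $h$, it merges the two sorted lists of edges that leave the identified path. The required symbols are stored in the tries, except for at most two at depth $h$, which the scan supplies. Whenever two edges leaving at depth $k$ have the same symbol, a new task starts at depth $k+1$. Its leaves are reached by following these edges and then heavy edges. The first task has leaves $a,b$ and starting depth $0$, but it scans from $\beta$.

Every common prefix is handled by exactly one task, and every task after the first handles at least one. The merge therefore takes $\cO(1+c(A,B)-\beta)$ probes and $\cO(|A|+|B|+c(A,B)-\beta)$ work. A task other than the first follows heavy edges in both tries, so each task that it starts enters a light edge in at least one trie. There are thus $\cO(\log n)$ generations of tasks, and the depth is $\cO(\log^3n)$.

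The hints form a tree on $Y$. Sort the children of each vertex by decreasing $\beta$, and attach each child except the first to its preceding sibling. Every $\beta$ is still a valid lower bound, and all degrees are now at most three. Remove an edge that leaves a constant fraction of the vertices on each side, recurse on both sides, and merge using the removed hint. The recursion has $\cO(\log m)$ levels.

Cut all strings to length $n+1$, and let $\omega(Y)$ be $|Y|(n+1)$ minus the number of their distinct nonempty prefixes. Then $\omega(A\cup B)=\omega(A)+\omega(B)+c(A,B)$. Inserting the strings in order shows that $\omega(Y)$ is the sum of the $\lcp$ values with best partners. Hence the terms $c(A,B)-\beta$ sum to $X$ over all merges.
\end{proof}

\subsection{Preprocessing}

The \emph{$R$-profile} of a position $x$ is the list produced as follows. Start with $p=1$. While $p\le R$:
\begin{enumerate}
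\item Record $(p,h)$, where $h=\lcp(x,x+p)$.
\item Find the smallest period $q$ of the ordinary string $u$ given by $u[k]=s_{x+kp}[h]$ for $0\le k\le2R/p$.
\item Replace $p$ by $pq$.
\end{enumerate}
Since $u[0]\ne u[1]$, we have $q\ge2$. So there are $\cO(\log n)$ records, and the strings $u$ have total length $\cO(R)$. Naming their substrings by doubling~\cite{KMR} finds the periods in $\cO(R\log^2n)$ total work. Let $T_R(x)=x+\max_{1\le g\le R}\lcp(x,x+g)$, which is nondecreasing in $x$.

\begin{lemma}\label{lem:estimate}
Given the $R$-profile of $x$, a shift $g\in[1,R]$ and $y\ge x$, we can compute in $\cO(\log n)$ time:
\begin{enumerate}
\item[(a)] a lower bound on $\lcp(x,x+g)$ with error at most $3R$;
\item[(b)] a lower bound on $\lcp(y,y+g)$ that has error at most $5R$ or is at least $T_R(x)-y-8R$.
\end{enumerate}
In particular, the error in (b) is at most $T_R(y)-T_R(x)+8R$.
\end{lemma}

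\begin{proof}
(a) Take the last record $(p,h)$ with $p\mid g$, write $g=mp$, and return $e=h-R$. By~\eqref{eq:mono}, consecutive members of $x,x+p,\ldots,x+mp$ share at least $h-R$ symbols, so $e$ is a lower bound. By the choice of the record, $q\nmid m$. As $|u|>2m$, the periodicity lemma shows that $m$ is not a period of $u$. Thus $\lcp(x+kp,x+kp+g)\le h$ for some $kp\le2R$, and~\eqref{eq:mono} gives $\lcp(x,x+g)\le h+2R$.

(b) Take the record $(P,H)$ with the largest $H$, and set $c=H-(y-x)-R$. By the proof of (a), $c\ge T_R(x)-y-3R$. By~\eqref{eq:mono}, $\lcp(z,z+P)\ge c$ for $z\in[x,y+R]$. Hence $f(z)=\min\{\lcp(z,z+g),c\}$ satisfies $f(z+P)=f(z)$ for $z\in[x,y]$. Also $f(z+1)\ge f(z)-1$. Comparing $y$ with the nearest positions congruent to $x$ modulo $P$ on either side gives $|f(y)-f(x)|\le R$.

So $\min\{e,c\}-R$ is a lower bound on $\lcp(y,y+g)$. If $\lcp(x,x+g)<c-R$, then $\lcp(y,y+g)\le\lcp(x,x+g)+R$, and the error is at most $5R$. Otherwise the bound is at least $c-5R$.
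\end{proof}

Draw $\xi$ uniformly from $[0,n)$. If $R$ is a power of $K$ with $KR\le n$, we call the positions $x\in[0,n)$ with $x\equiv\xi\pmod{KR}$ the \emph{$R$-checkpoints}.

\begin{lemma}\label{lem:profiles}
The $R$-profiles of all $R$-checkpoints, for all such $R$, can be computed with $\cO(n\log_Kn)$ probes and work, in $\cO(K\log^4n)$ depth.
\end{lemma}

\begin{proof}
We process $R$ in decreasing order and spend $\cO(n)$ on each value. There are $n/(KR)$ checkpoints, so we can afford $\cO(R\log^2n)$ for each. It remains to bound the scans that find the values $h$.

At a checkpoint $y$, start each scan from the largest of $0$, a supplied lower bound, and $H-R$, where $H$ is the largest value recorded at $y$ so far. The last bound is valid because the current $p$ is a multiple of all earlier ones. Suppose that each supplied bound has error $\cO(R)$ or is at least $\theta$, where $\theta\le T_R(y)-y$. A scan of the second kind costs $\cO(R)$ plus the amount by which it raises $\max\{H,\theta\}$. So all scans at $y$ cost $\cO(R\log n+T_R(y)-y-\theta)$.

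If $y$ is also a $KR$-checkpoint, we use Lemma~\ref{lem:estimate}(a) with its $KR$-profile. This costs $\cO(KR\log n)$ at each of $n/(K^2R)$ positions. Otherwise, if $y$ is the first checkpoint, we take $\theta=0$ and pay $\cO(n)$. In all other cases we use Lemma~\ref{lem:estimate}(b) with the preceding checkpoint $x$. This costs $\cO(R\log n+T_R(y)-T_R(x))$, which sums to $\cO(n)$. For each $R$, a chain of dependent checkpoints has length at most $K$.
\end{proof}

\subsection{Combinatorial Results}

Our samples are built in the manner of restricted recompression~\cite{Jez,KRRW}. By Example~\ref{ex:periodic}, we cannot name a position by a short prefix of its string. We name it by its first mismatch with its neighbor, however deep this lies, as in the coin tossing of Cole and Vishkin~\cite{CV}.

Let $\ell_k=1.05^k$ and $A_0=[0,n)$. A gap between consecutive elements $a<a^+$ of $A_k$ is \emph{short} if $a^+-a\le\ell_k$. In this case the \emph{name} of $a$ is $(h,s_a[h])$, where $h=\lcp(a,a^+)$. If $a$ and $a^+$ both have names, then these differ, since $s_a[h]\ne s_{a^+}[h]$. Give every name a fresh random bit. We obtain $A_{k+1}$ by deleting every $a$ such that:
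\begin{itemize}
\item the gap before $a$ and the two gaps after $a$ exist and are short; and
\item the name of $a$ has bit $0$ and the name of $a^+$ has bit $1$.
\end{itemize}
Let $\rho_k=2(\ell_0+\cdots+\ell_{k-1})=40(\ell_k-1)$. For $\Delta\ge1$, let $S_\Delta=A_k$ for the largest $k$ with $\rho_k\le\Delta$. We call its elements \emph{anchors}. Note that $S_1=[0,n)$ and that $0$ and $n-1$ are always anchors.

\begin{lemma}\label{lem:density}
Any $\Delta$ consecutive positions in $[0,n)$ include an element of $S_\Delta$. For every interval $I$, we have $\Ex[|S_\Delta\cap I|^3]=\cO((1+|I|/\Delta)^3)$.
\end{lemma}

\begin{proof}
Two neighbors are never deleted together, so every gap of $A_k$ is at most $\max\{1,2\ell_{k-1}\}\le\Delta$ for $k\ge1$, and the gaps of $A_0$ equal $1$.

Let $X_k=|A_k\cap I|$ and $b_k=1+|I|/\ell_k$. All but at most $3b_k$ elements of $A_k\cap I$ meet the first condition for deletion. Each of these is deleted with probability $1/4$. So $\Ex[X_{k+1}\mid A_k]\le\frac34X_k+b_k$. We show by induction that $\Ex[X_k^3]\le(10b_k)^3$, which is clear for $k=0$. Since $X_{k+1}\le X_k$,
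\[\Ex[X_{k+1}^3]\le\tfrac34\Ex[X_k^3]+b_k\Ex[X_k^2]\le850\,b_k^3\le(10b_k/1.05)^3\le(10b_{k+1})^3.\]
Finally, the index $k$ that defines $S_\Delta$ has $\ell_k=\Omega(\Delta)$.
\end{proof}

A match that reaches beyond all local matches preserves anchors.

\begin{lemma}\label{lem:mirror}
If $u\le i-\Delta$ and $u+\lcp(u,u+\delta)>E_\Delta(i+\Delta)$, then $i\in S_\Delta\iff i+\delta\in S_\Delta$.
\end{lemma}

\begin{proof}
Let $e=u+\lcp(u,u+\delta)$ and $I=[i-\Delta,i+\Delta]$. For $x\in I$ we have $\lcp(x,x+\delta)\ge e-x>0$, so $I$ and $I+\delta$ lie in $[0,n)$. Let $x<x'$ be in $I$ with $x'-x\le\Delta$, and let $h=\lcp(x,x')$. Then $x'+h\le E_\Delta(x')<e$. Hence shifting by $\delta$ preserves the first $h+1$ symbols of $s_x$ and $s_{x'}$, and so it preserves $(h,s_x[h])$. Step $k$ looks only at distance $2\ell_k$ from a position. Thus these pairs and the random bits determine whether $i\in S_\Delta$.
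\end{proof}

The following operation adapts McCreight's use of suffix links. Let $a$ be the last element of $S_\Delta$ that is at most $y-\Delta$. To \emph{carry} a partner $a+\delta$ of $a$ to $y$ is to form the hint $(y+\delta,\lcp(a,a+\delta)-(y-a))$, provided that its second entry is positive. This hint is valid by~\eqref{eq:mono}.

\begin{lemma}\label{lem:carry}
Let $u=y-3\Delta$, and suppose that $e=u+\lcp(u,u+\delta)>E_\Delta(y+\Delta)$. Then $a+\delta\in S_\Delta$. Carrying any partner $a+\delta'$ with $\lcp(a,a+\delta')\ge\lcp(a,a+\delta)$ gives a hint of reach at least $e$. If $y\in S_\Delta$, then its partner $y+\delta'$ is in $S_\Delta$.
\end{lemma}

\begin{proof}
The hypothesis gives $[u,y]\subseteq[0,n)$, so $a$ exists and $a>y-2\Delta$. Apply Lemma~\ref{lem:mirror} to $u,a,\delta$. By~\eqref{eq:mono}, $a+\lcp(a,a+\delta')\ge e$. Now apply Lemma~\ref{lem:mirror} to $a,y,\delta'$.
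\end{proof}

These two lemmas do not help when local matches reach far, as in Example~\ref{ex:periodic}. The next lemma shows that every anchor then has a good partner among the anchors nearby.

\begin{lemma}\label{lem:period}
Let $D\ge\Delta$ and $J=[y-D,y+D]$. There are $p\in[1,\Delta]$ and $d\ge0$ with $y+d\ge E_\Delta(y-3D)-5D$ such that, if $d>0$, then $J\subseteq[0,n)$ and:
\begin{enumerate}
\item[(a)] $\lcp(z,z')\ge d$ for all $z,z'\in J$ with $z\equiv z'\pmod p$;
\item[(b)] for every $i\in S_\Delta\cap J$, any $\Delta$ consecutive positions of $J$ include some $j\in S_\Delta$ with $j\equiv i\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I'$ and $I$ be $J$ extended on both sides by $\Delta$ and by $2\Delta$, respectively. Put $d_0=E_\Delta(\min I)-\max I$. Every $d\ge d_0-2\Delta$ satisfies the required inequality. So if $d_0\le2\Delta$, we take $d=0$. Assume otherwise.

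Call $(p,d)$ \emph{valid} if the sequence of length-$d$ prefixes of $s_z$, for $z\in I$, has period $p$. By~\eqref{eq:mono}, $(p,d_0)$ is valid for some $p\le\Delta$. Suppose that $(p,d)$ is valid and that $\lcp(z,z+g)\ge d$ for some $z,z+g\in I'$ with $0<g<p$. Then $\lcp(z',z'+g)\ge d-p$ for all $z'\in[z,z+p)$. These $z'$ cover all residues modulo $p$, so $(g,d-p)$ is valid. By the periodicity lemma, $(\gcd(p,g),d-p)$ is valid too. Replace $(p,d)$ by this pair and repeat.

Each step at least halves $p$, so we stop with $d\ge d_0-2\Delta>0$. This proves (a) and $I\subseteq[0,n)$. Moreover, distinct positions of $I'$ at distance less than $p$ now have $\lcp$ less than $d$.

Let $I_k$ be $I'$ shortened by $\rho_k$ on both sides. While $\rho_k\le\Delta$, we claim that $A_k\cap I_k$ either lies in one residue class modulo $p$, or is the restriction to $I_k$ of a union of residue classes. The second alternative holds for $k=0$, and the first one is inherited by subsets. So suppose that $A_k\cap I_k$ consists of at least two full classes. Its consecutive elements are at distance less than $p$. Their names are therefore determined by length-$d$ prefixes, and they repeat with period $p$. The deletions inside $I_{k+1}$ then also repeat with period $p$, which proves the claim. Finally, (b) follows from Lemma~\ref{lem:density} under the first alternative, and from $p\le\Delta$ under the second.
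\end{proof}

\subsection{The Algorithm}

We use scales $1=\Delta_0<\Delta_1<\cdots<\Delta_T=n$. The ratio $r_t=\Delta_{t+1}/\Delta_t$ is the largest power of two that is at most $\min\{\sqrt K,\,2\Delta_t^{1/4},\,n/\Delta_t\}$. After $\cO(\log\log K)$ steps the ratio is $\Theta(\sqrt K)$, so $T=\cO(\log n/\log\log n)$. When $t$ is fixed, we write $\Delta=\Delta_t$, $\Delta'=\Delta_{t+1}$ and $r=r_t$.

After the preprocessing of Lemma~\ref{lem:profiles}, Phase~I computes the anchors from fine to coarse scales. Phase~II sorts them from coarse to fine scales. Whenever we list candidate hints for a position, we use the one of largest reach whose partner is an earlier element of the set being sorted. If there is none, we use $\beta=0$.

\paragraph{Phase I.} Step $t$ starts with $S=S_\Delta$. It computes a \emph{table} of $\lcp(j,i)$ for all $j,i\in S$ with $0<i-j\le R$, where $R=3\Delta'$. From this table we obtain all sets $A_k$ up to $S_{\Delta'}$. Each needs one probe per element and one sort of the names. Since $\sum_k\Ex|A_k|=\cO(n)$, this takes $\cO(n)$ probes and $\cO(n\log n)$ work in expectation over the whole phase.

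The table is filled by concurrent left-to-right \emph{sweeps}. Let $\hat R$ be the smallest power of $K$ with $\hat R\ge2R$. One sweep starts at $0$. If $K\hat R\le n$, another one starts at $x+2R$ for every $\hat R$-checkpoint $x$. Each sweep stops where the next one starts, or at $n$.

To initialize the sweep of a checkpoint $x$, we scan every pair of anchors in $[x,x+2R)$ from the bound of Lemma~\ref{lem:estimate}(b). There are $\cO(r^2)=\cO(K)$ pairs in expectation. A position is a checkpoint with probability $1/(K\hat R)$, independently of $S$. The expected total cost is thus
\[\frac{\cO(K)}{K\hat R}\sum_{x=0}^{n-1}\bigl(\hat R+T_{\hat R}(x+2R)-T_{\hat R}(x)\bigr)=\cO(n).\]

A sweep handles $\Delta$ positions per round, so it has $\cO(K^2r)$ rounds. For each anchor $i$ of the current round, separately, it applies Lemma~\ref{lem:sort} to
\[W_i=(S\cap[i-R,i-\Delta])\cup\{i\},\]
ordered by position. This yields the table entries of $i$ at distance at least $\Delta$. The closer entries are in the table of step $t-1$. The members of $W_i$ other than $i$ receive hints of loss zero from entries that are already known. For $i$ there are two kinds of candidates:
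\begin{itemize}
\item Take the last anchor $a\le i-\Delta$, and carry its best partner in $S\cap[a-R,a)$ to $i$.
\item If $t>0$, take $(j,\lcp(j,i))$ for $j\in S\cap(i-2\Delta,i-\Delta]$ from the table of step $t-1$.
\end{itemize}

\begin{lemma}\label{lem:phase1}
The hint for $i$ has reach $\gtrsim_\Delta E_R(i)$.
\end{lemma}

\begin{proof}
For $t=0$ all positions are anchors, and the reach is at least $E_R(i-1)$. Let $t>0$. If $E_R(i-3\Delta)>E_\Delta(i+\Delta)$, then Lemma~\ref{lem:carry} gives a hint of reach at least $E_R(i-3\Delta)$ with its partner in $S\cap[i-R,i)$. This reach exceeds $E_\Delta(i)$, so the partner is at distance more than $\Delta$ and lies in $W_i$. Otherwise $E_R(i)\lesssim_\Delta E_\Delta(i)$, and Lemma~\ref{lem:period} with $D=2\Delta$ gives reach $\gtrsim_\Delta E_\Delta(i)$.
\end{proof}

The loss of $i$ is at most $E_R(i)$ minus this reach, so it is bounded by a $\Delta$-small function. By Lemma~\ref{lem:density}, the expected total loss is $\cO(n)$. All other costs for $i$ are $\cO(|W_i|^2)$. By Lemma~\ref{lem:density} and H\"older's inequality, their expected sum is $\cO(r^2n/\Delta)=\cO(n)$. The table of step $t$ therefore costs $\cO(n)$ expected probes and work.

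\paragraph{Phase II.} We run Phase~I twice with independent bits. At scale $\Delta_t$ we use the anchors and the table of run $t\bmod2$. The set $S_n$ has $\cO(1)$ expected size, so Lemma~\ref{lem:sort} builds its trie from trivial hints at expected cost $\cO(n)$. For $t=T-1,\ldots,0$, we now obtain the trie of $S=S_\Delta$ from the trie of $S'=S_{\Delta'}$. These two sets are independent.

We again use concurrent sweeps. This time they are aligned by $S'$, so that the two sides of a long match are visited at the same time. Let $B=\{a-2\Delta':a\in S'\}$. For $y\in[0,n)$, let $\st(y)$ be the largest element of $B$ that is at most $y$, and let $\off(y)=y-\st(y)\le2\Delta'$. A \emph{segment} is a maximal interval of $[0,n)$ on which $\st$ is constant. Let $\prec$ order the positions lexicographically by the key $(\max\{\off(y),\Delta\},\,y)$. Define
\[G(y)=y+\max_{z\prec y}\lcp(y,z),\]
where an empty maximum is $0$. The function $G$ depends on $S'$ but not on $S$. We need two facts.
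\begin{enumerate}
\item[(F1)] If $y+\lcp(y,z)>E_{\Delta'}(y+3\Delta')$, then $\off(y)=\off(z)$. Indeed, $\off(y)$ is then determined by the nonempty set $S'\cap(y+\Delta',y+2\Delta']$, and Lemma~\ref{lem:mirror} applies to every position of this interval.
\item[(F2)] If $z\prec y$, $\off(y)\ge\Delta$, $z+1<n$, and $y+1$ is in the segment of $y$, then $z+1\prec y+1$. This holds because $\off(z+1)\le\off(z)+1$. By~\eqref{eq:mono}, $G$ is therefore nondecreasing on each segment after its first $\Delta$ positions.
\end{enumerate}

In round $q=1,\ldots,2r$, we apply Lemma~\ref{lem:sort} to $\{i\in S:\off(i)\le q\Delta\}$ with the order $\prec$. This set is an initial part of $S$ under $\prec$. So the anchors of earlier rounds receive hints of loss zero from the preceding trie. A new anchor $i$ has three kinds of candidates:
\begin{itemize}
\item \emph{Coarse.} Take the last $a\in S'$ with $a\le i-\Delta'$, and carry its best partner in $S'\cap[0,a)$ to $i$.
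\item \emph{Fine.} Take the last $a\in S$ with $a\le i-\Delta$. If it belongs to an earlier round, carry its best partner in $(S,\prec)$ to $i$.
\item \emph{Local.} Take $(j,\lcp(j,i))$ for $j\in S\cap[i-3\Delta',i)$ from the table.
\end{itemize}
We call $i$ \emph{early} if it is among the first $4\Delta$ positions of its segment, and \emph{late} otherwise. Early anchors are few, so a coarse bound suffices for them.

\begin{lemma}\label{lem:coarse}
Every position $y$ satisfies $G(y)\lesssim_{\Delta'}E_\infty(y)\lesssim_{\Delta'}G(y)$. If $y\in S$, then its hint has reach $\gtrsim_{\Delta'}E_\infty(y)$.
\end{lemma}

\begin{proof}
We omit the subscript $\Delta'$ of $\lesssim$. If $z\prec y$ and $z>y$, then $\off(z)\ne\off(y)$. So (F1) gives $G(y)\le E_\infty(y+3\Delta')$. For the lower bounds we distinguish two cases.

\emph{Case 1: $E_\infty(y-3\Delta')>E_{\Delta'}(y+3\Delta')$.} By Lemma~\ref{lem:carry} for $S'$, the coarse candidate has reach at least $E_\infty(y-3\Delta')$. Its partner $z$ is smaller than $y$ and has the same offset by (F1), so $z\prec y$. If $y\in S$, then Lemma~\ref{lem:mirror} for $S$, with $u=a$, gives $z\in S$.

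\emph{Case 2: otherwise.} Then $E_\infty(y)\lesssim E_{\Delta'}(y)$. Apply Lemma~\ref{lem:period} to $S'$ with $D=3\Delta'$. We get $p$ and $d$ with $E_\infty(y)\lesssim y+d$, and we are done if $d=0$. Otherwise, consider the element $a'=\st(y)+2\Delta'$ of $S'\cap[y,y+2\Delta']$. By part (b), $a'-\delta\in S'$ for some multiple $\delta\in[1,\Delta']$ of $p$. Then $\st(y)-\delta\in B$, so $\off(y-\delta)\le\off(y)$ and $y-\delta\prec y$. By part (a), $G(y)\ge y+d$.

Now let $y\in S$. Part (a) also gives $\lcp(y-\Delta,y-\Delta-\delta)\ge d$. If $y-\Delta+d>E_\Delta(y+\Delta)$, then $y-\delta\in S$ by Lemma~\ref{lem:mirror}, and this local candidate suffices. If not, then $E_\infty(y)\lesssim E_\Delta(y)$. Apply Lemma~\ref{lem:period} to $S$ with $D=3\Delta'$ to get $d'$ with $E_\infty(y)\lesssim y+d'$. If $d'>0$, the $\Delta$ positions starting at $\st(y-\Delta')\ge y-3\Delta'$ include some $j\in S$ with $\lcp(j,y)\ge d'$. We have $j<y$ and $\off(j)<\Delta$, so $j\prec y$, and this local candidate suffices.
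\end{proof}

\begin{lemma}\label{lem:fine}
The hint for a late anchor $i$ has reach $\gtrsim_\Delta G(i-3\Delta)$.
\end{lemma}

\begin{proof}
Let $u=i-3\Delta$. Suppose that $G(u)>E_\Delta(i+\Delta)$, and let $u+\delta\prec u$ attain $G(u)$. Let $a$ be the anchor used by the fine candidate. It belongs to an earlier round. We have $a+\delta\in S$ by Lemma~\ref{lem:carry}, and $a+\delta\prec a$ by (F2). So the best partner of $a$ is at least as good as $a+\delta$. By Lemma~\ref{lem:carry} and (F2) again, the fine candidate has reach at least $G(u)$, and its partner is in $S$ and precedes $i$.

Otherwise $G(u)\lesssim_\Delta E_\Delta(i)$. All positions in $(i-2\Delta,i-\Delta]$ precede $i$ under $\prec$, so Lemma~\ref{lem:period} with $D=2\Delta$ gives reach $\gtrsim_\Delta E_\Delta(i)$.
\end{proof}

\begin{lemma}\label{lem:loss}
The expected total loss over all rounds of step $t$ is $\cO(n)$.
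\end{lemma}

\begin{proof}
The loss of a new anchor $i$ is at most $G(i)$ minus the reach of its hint. By Lemma~\ref{lem:density}, a $\Delta'$-block meets $\cO(1)$ segments in expectation. Given $S'$, each segment has $\cO(1)$ early anchors in expectation. By Lemma~\ref{lem:coarse}, their losses are bounded by a $\Delta'$-small function. So the early anchors contribute $\cO(n)$.

By Lemma~\ref{lem:fine}, it remains to sum $G(i)-G(i-3\Delta)$ over the late anchors. Fix $S'$. Let $[y_0,y_1]$ be a segment without its first $\Delta$ positions. Each increment $G(y+1)-G(y)$ in this interval is nonnegative by (F2). It is counted only for the anchors in $(y,y+3\Delta]$, of which there are $\cO(1)$ in expectation. So the segment contributes $\cO(G(y_1)-G(y_0))$. By Lemma~\ref{lem:coarse},
\[G(y_1)-G(y_0)\le E_\infty(y_1)-E_\infty(y_0)+\varphi(y_0)+\varphi(y_1)\]
for a $\Delta'$-small $\varphi$. Over all segments, the differences of $E_\infty$ sum to at most $n$. The terms with $\varphi$ sum to $\cO(n)$ in expectation over $S'$.
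\end{proof}

Apart from the loss, step $t$ takes $\cO(rn/\Delta)=\cO(n/\Delta^{3/4})$ probes and $\cO(n\log n/\Delta^{3/4})$ work in expectation. These terms decrease geometrically with $t$. Step $0$ returns the trie of $S_1=[0,n)$. In total we use $\cO(nT)$ probes and $\cO(n\log n)$ work. The depth is dominated by the $\cO(TK^{5/2})$ successive applications of Lemma~\ref{lem:sort} in Phase~I. This proves our main result.

\begin{theorem}\label{thm:general}
The trie of any quasi-suffix collection of $n$ strings can be constructed in $\cO(\log^{10}n)$ depth, with $\cO(n\log n/\log\log n)$ expected probes and $\cO(n\log n)$ expected work.
\end{theorem}

\subsection{Implementing the Probes}

For parameterized~\cite{Baker} and Cartesian tree matching~\cite{Park}, the symbol $s_i[d]$ is a backward distance stored at position $i+d$, replaced by $0$ if it exceeds $d$. The distance leads to the previous equal letter, or to the nearest previous letter that is not larger, respectively. Static letters in parameterized matching stay unchanged. All distances follow from one sort or from nearest smaller values, and a probe then takes $\cO(1)$ time.

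For OP matching, a probe is a range predecessor query. We answer it with a standard range tree.

\begin{lemma}\label{lem:oracle}
After $\cO(n\log n)$ expected work, in polylogarithmic depth with high probability, any $\Lcode(w[i\dd j])$ can be found in $\cO(\log\log n)$ time.
\end{lemma}

\begin{proof}
Rank the positions $k$ by the pairs $(w[k],k)$. The first component of the code is the position in $[i,j)$ of largest rank below the rank of $j$. The second component is found in the same way, with the order on letters reversed.

Build a complete binary tree on the ranks. Each node stores its positions in increasing order, with a range maximum structure on their ranks. Stable splitting takes $\cO(n)$ work per level. For each $j$, list from the bottom up the left siblings of the nodes on its leaf-to-root path. The splitting also gives the last position before $j$ in each sibling. Store the prefix maxima of these positions along the list.

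A binary search on these $\cO(\log n)$ values finds the lowest sibling that meets $[i,j)$, if there is one. That node contains the answer. We locate $i$ and $j$ in its list and ask one range maximum query.

To locate a position, we keep every $\lceil\log^3n\rceil$-th entry of each list in Willard's prefix structure~\cite{Willard}. It finds predecessors with $\cO(\log\log n)$ hash table lookups, and a binary search between two sampled entries finishes the job. There are $\cO(n/\log n)$ hashed prefixes in total. So we can afford to build a two-level perfect hash table~\cite{FKS} by sorting, with $\cO(\log n)$ rounds of retries with high probability.
\end{proof}

The probes of Theorem~\ref{thm:general} therefore cost $\cO(n\log n)$ expected work in total. It remains to add the suffix links. For a branching node of depth $d\ge1$ above leaf $i$, the target lies at depth $d-1$ above leaf $i+1$; for $d=1$ it is the root. We find the leaves below the target by binary search, using range minima over the $\lcp$ values of consecutive leaves. Their lowest common ancestor identifies the edge of the target. We then sort the targets by edge and depth, and make them explicit.

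\begin{theorem}\label{thm:op}
The OP, parameterized and Cartesian suffix trees of a string of length $n$ over any totally ordered alphabet can be constructed with $\cO(n\log n)$ expected work, in polylogarithmic depth with high probability.
\end{theorem}

\section{Parallel Mining of Frequent OP Patterns}

We use the definitions of Li et al.~\cite{Li}, and we replace their tree traversals by range queries. The \emph{frequency} of a pattern is its number of occurrences in $w$. For $\tau\ge2$, a pattern is \emph{$\tau$-frequent} if its frequency is at least $\tau$. An \emph{extension} of a pattern is the pattern obtained by lengthening one of its occurrences by one letter, to the left or to the right. An extension that leaves $w$ has frequency $0$.

For a node $v$ of $\OPST(w)$, let $d(v)$ be its string depth and let $L_v$ be its set of leaves. The pattern of $v$ has frequency $|L_v|$, and $L_v$ is an interval in the order of the leaves.

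\subsection{Maximal Patterns}

A $\tau$-frequent pattern is \emph{maximal} if none of its extensions is $\tau$-frequent. The condition on right extensions holds exactly at the branching nodes $v$ that have $|L_v|\ge\tau$ and no child with at least $\tau$ leaves.

For each position $i$, let $F(i)$ be the length of the longest $\tau$-frequent pattern that occurs at $i$, and let $F(-1)=0$. This is the depth of the lowest ancestor of leaf $i$ with at least $\tau$ leaves, so pointer jumping finds all values. The pattern of $v$ has no $\tau$-frequent left extension if and only if $\max_{i\in L_v}F(i-1)\le d(v)$. This is one range maximum query.

\subsection{Closed Patterns}

A pattern is \emph{closed} if it has an extension of smaller frequency on each side. For a $\tau$-frequent pattern, the condition on the right holds exactly at the branching nodes.

The condition on the left holds at $v$ if $0\in L_v$. Otherwise, as shown in~\cite{Li}, it holds if and only if the leaves $\{i-1:i\in L_v\}$ have a lowest common ancestor of depth at most $d(v)$. Indeed, a left extension keeps the full frequency exactly when all these leaves share $d(v)+1$ symbols. Store at leaf $i$ the rank of leaf $i-1$ in the order of the leaves. A range minimum, a range maximum and one lowest common ancestor query then decide the condition.

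In both cases we report each pattern by one of its occurrences. Together with Theorem~\ref{thm:op}, this gives the following.

\begin{theorem}\label{thm:mining}
For any series of length $n$ and any $\tau\ge2$, all maximal and all closed $\tau$-frequent OP patterns can be listed with $\cO(n\log n)$ expected work, in polylogarithmic depth with high probability.
\end{theorem}

\section{Lower Bounds}

\subsection{Comparisons}

We use the usual decision tree argument. Let $w=M\,x\,M\,y$, where $|x|=|y|=m$, all letters of $y$ exceed those of $x$, and $M$ exceeds all other letters. Among the fragments of length $m+1$, only $Mx$ and $My$ have $M$ at the same offset. So a $2$-frequent pattern of length at least $m+1$ exists if and only if $x\approx y$. A longest $2$-frequent pattern is both maximal and closed. Hence either list of patterns decides whether $x\approx y$, and so does $\OPST(w)$.

Let $x$ be a permutation of $1,\ldots,m$, and let $y[k]=x[k]+m$. A correct run must compare every two consecutive values of $x$. Otherwise, swapping them would change the answer without changing any comparison. For fixed random bits, the $m!$ permutations therefore reach distinct leaves of the decision tree.

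\begin{theorem}\label{thm:cmp}
Every comparison-based Las Vegas algorithm that constructs the \OPST, or lists the maximal or the closed frequent OP patterns, needs $\Omega(n\log n)$ expected work on some series of length $n$.
\end{theorem}

\subsection{Probes}

Consider a Las Vegas algorithm for general quasi-suffix collections that makes its probes in $\log^{\cO(1)}n$ rounds. The probes of a round may depend arbitrarily on the answers from earlier rounds. We hide a random curve in the input. The curve is cheap to follow one step at a time, but expensive to find far from the points already known.

\paragraph{The Instances.} Let $m=16^{L-1}$ and $n=8m$. Take integers $h(0),\ldots,h(m-1)\in[m,3m]$ with $h(i+1)\ge h(i)-1$. Let $|s_i|=n-i$. For $i<4m$, both $s_i$ and $s_{4m+i}$ begin with the symbol $i+2$. For $i<m$, we set $s_{4m+i}[h(i)]=1$. All other symbols are $0$. The only positive $\lcp$ values are $\lcp(i,4m+i)$. These equal $h(i)$ for $i<m$ and $4m-i$ otherwise, so~\eqref{eq:mono} holds.

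The trie reveals $h$. Only probes into the \emph{rows} $s_{4m+i}$ with $i<m$ carry information. Such a probe is a \emph{hit} if it returns $1$. By removing repeated probes and adding a last round of at most $m$ probes, we may assume that every row is hit exactly once.

\paragraph{The Distribution.} Let $\varepsilon\le1/6$ be chosen later. For $s\in\{1,16,\ldots,m\}$, an \emph{$s$-cell} is an interval $Q=[js,(j+1)s)\subseteq[0,m)$. Let $cQ$ be the concentric real interval of length $cs$. Let $\psi_Q$ be the continuous function that is $1$ on $3Q$, is $0$ outside $5Q$, and is linear on the two remaining intervals, its \emph{ramps}. Draw independent uniform integers $\theta_Q\in[-\varepsilon s,\varepsilon s]$.

Start with $f=0$ and process the sizes $s$ in decreasing order. An $s$-cell is \emph{active} if the function built from the larger cells has slope in $[-\frac12,\frac12]$ on both of its ramps. Add $\theta_Q\psi_Q$ to $f$ for every active $s$-cell $Q$. Each size changes the slope at a point by at most $2\varepsilon$, and only if that slope was in $[-\frac12,\frac12]$. So all slopes stay in $[-1,1]$. Also $|f|\le6\varepsilon m\le m$. We can therefore take $h(i)=2m+\lfloor f(i)\rfloor$. This distribution has two properties.
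\begin{enumerate}
\item[(P1)] A cell is inactive with probability at most $16\varepsilon^2L$. Indeed, the slope at a point is a martingale whose increments have variance at most $2\varepsilon^2$. Apply Chebyshev's inequality to both ramps.
\item[(P2)] Fix all variables except $\theta_Q$, and suppose that $Q$ is active. Then $h$ is fixed outside $7Q$, and $h(i)-\theta_Q$ is fixed for $i\in Q$. Indeed, a smaller cell can change its status only if the slope changes on one of its ramps. So the supports of all such cells lie within distance $5(s/16+s/16^2+\cdots)=s/3$ of the ramps of $Q$. They avoid $Q$ and stay inside $7Q$.
\end{enumerate}

Give the rows a uniformly random order, and list the probes of each round in this order. The \emph{class} of a probe in row $i$ is the largest $s$, if any, such that no earlier hit lies in $7Q$, where $Q$ is the $s$-cell containing $i$. An $s$-cell is \emph{found} if it contains a hit of class $s$. It can contain only one such hit. Let $P_Q$ be the probability that $Q$ is active and found.

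\paragraph{Many Cells Are Found.} Insert the rows into an unbalanced binary search tree, in the order of their hits. The ancestors of a row that were hit in one given round are record minima of the random order, on its left or on its right. With high probability there are $\cO(\log m)$ of them, for every row and round. So the tree has height $H=\log^{\cO(1)}m$.

In its heavy path decomposition, at most $(H+1)^{k+1}$ vertices lie below exactly $k$ light edges. Hence half of the vertices lie below $\Omega(L/\lambda)$ light edges, where $\lambda=\log\log m$. Let $g_i$ be the size of the smaller subtree of row $i$. Double counting gives $\sum_ig_i=\Omega(mL/\lambda)$.

When row $i$ is hit, no row within distance $g_i$ has been hit before. So this hit has class at least $g_i/64$ if $g_i\ge4$. The found cells therefore have expected total length at least $cmL/\lambda$, for a constant $c>0$ that does not depend on $\varepsilon$. Choose $\varepsilon^2=c/(32L\lambda)$. All cells together have length $mL$, so (P1) gives
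\begin{equation}\label{eq:found}
\sum_Q|Q|\,P_Q\ge\frac{cmL}{2\lambda}.
\end{equation}

\paragraph{Finding a Cell Is Expensive.} Fix all randomness except $\theta_Q$, and suppose that $Q$ is active. The variable $\theta_Q$ has $N\ge\varepsilon|Q|$ possible values. Suppose that $Q$ is found for $k$ of them. By (P2), the runs for two values agree until one of them has a hit in $7Q$, and a given probe in $Q$ is a hit for at most one value. Order the $k$ values by the time of their first hit in $7Q$. The run for the $j$-th value then makes at least $j$ probes of class $|Q|$ in $Q$.

The average number of such probes is thus at least $k^2/(2N)$. By Jensen's inequality, its expectation is at least $\varepsilon|Q|P_Q^2/2$. No probe is counted for two cells. By the Cauchy--Schwarz inequality and~\eqref{eq:found}, the expected number of probes is at least
\[\frac\varepsilon2\sum_Q|Q|P_Q^2\ \ge\ \frac{\varepsilon}{2mL}\Bigl(\sum_Q|Q|P_Q\Bigr)^2=\Omega\bigl(m\sqrt L/\lambda^{5/2}\bigr).\]
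This dominates the $m$ probes that we added, and we obtain the following.

\begin{theorem}\label{thm:lb}
Every Las Vegas algorithm that constructs the tries of all quasi-suffix collections in $\log^{\cO(1)}n$ rounds of probes makes $\Omega(n\sqrt{\log n}/(\log\log n)^{5/2})$ expected probes on some input, for infinitely many $n$.
\end{theorem}

The gap between Theorems~\ref{thm:general} and~\ref{thm:lb} remains open. Theorem~\ref{thm:lb} concerns algorithms that see the input only through probes. It does not exclude linear work for a particular matching relation over an integer alphabet.

\section{Related Work}

Crochemore et al.~\cite{Crochemore} construct the \OPST\ in $\cO(n\sqrt{\log n})$ time over polynomial integer alphabets. They construct a variant that omits some edge labels in $\cO(n\log\log n)$ expected time. Li et al.~\cite{Li} obtain $\cO(n\log\sigma)$ time. Cole and Hariharan~\cite{CH} handle every quasi-suffix collection with constant-time probes in $\cO(n)$ time with high probability. All these algorithms are sequential.

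For ordinary strings, Apostolico et al.~\cite{AILSV} construct suffix trees with $\cO(n\log n)$ work in logarithmic depth, and linear work is possible over constant alphabets~\cite{Hariharan}. Coarsening a string by symmetry breaking and then refining its suffix tree is the approach of Sahinalp and Vishkin~\cite{SV}. Our anchors play the role of the synchronizing sets of Kempa and Kociumaka~\cite{KK}. Unlike these, they also occur inside periodic regions, where Lemma~\ref{lem:period} takes the place of consistency.

The closest parallel result is by Jargalsaikhan et al.~\cite{JHYS}. They find the occurrences of one pattern of length $m$ under any substring consistent equivalence relation. Their algorithm has $\cO(n\log^2m)$ work and $\cO(\log^2m)$ depth, up to the cost of encoding, and it does not build an index of the text. Their witness tables extend those of Vishkin~\cite{Vishkin}. Our profiles use the same idea of refuting shifts by a mismatch while a candidate period grows.

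\end{document}
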